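\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}^{(m)}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calG}{\mathcal{G}}

\title{Coreset for Robust Geometric Median:\\ A Short Proof via Truncated Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit coresets for the geometric median of $n$ points in $\R^d$ with $m$ outliers.
For $n\ge 4m$, Fang, Huang and Yang \cite{FHY} proved that
$\tilde O(\eps^{-2}\min\{\eps^{-2},d\})$ points suffice, and that the optimal size for $d=1$ is
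$\tilde\Theta(\eps^{-1/2}+\frac mn\eps^{-1})$.
We give short proofs of both theorems that use no earlier coreset result.
The proofs also sharpen the sizes to $O(\eps^{-2})$ in every dimension and
$\Theta(\eps^{-1/2}+\frac mn\eps^{-1})$ on the line, with the same running times.
Both upper bounds come from one lemma, which bounds the error in the robust cost by the error in an
ordinary sum. The terms of this sum are bounded no matter how far away the outliers are.
\end{abstract}

\section{Introduction}

A geometric median of a set $P\subset\R^d$ of $n$ points is a center whose total distance to $P$ is
smallest. A handful of corrupted points can dominate this total, so it is common to let the
objective ignore part of the data.

\paragraph{Robust geometric median.}
In the outlier model of \cite{CKMN}, a center $c\in\R^d$ pays only for its $n-m$ nearest points:
\[
\cost(P,c):=\min_{Q\subseteq P,\ |Q|=n-m}\ \sum_{p\in Q}\|p-c\| .
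\]
These points are the inliers of $c$, and the other $m$ are its outliers.

\paragraph{Coreset.}
An $\eps$-coreset is a weighted subset of $P$ that has the same robust cost as $P$, up to a factor
$1\pm\eps$, at every center. The constructions of \cite{HJLW23,HLLW25,JL25} have size at least $m$.
Fang, Huang and Yang \cite{FHY} showed that this dependence disappears once $n\ge4m$.

Their proof for general $d$ imports a robust coreset for the inliers from \cite{HLLW25}. It samples
the outliers so as to approximate the range space of balls, and analyzes by cases how the outliers
of the sample differ from those of $P$. It then appeals to dimension reduction. Their proof for
$d=1$ is a separate case analysis built on the vanilla ($m=0$) coreset of \cite{HHHW}. In both, much
of the work goes into tracking which points are discarded. This leads us to ask:
\begin{quote}
\textit{Can these bounds be proved directly, without comparing the two sets of outliers?}
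\end{quote}

\subsection{Our contributions}

We prove the two main theorems of \cite{FHY} in this way; Table~\ref{tab} gives a comparison.
The first is their Theorem~1.2, without logarithmic factors.

\begin{theorem}[Tight coreset size on the line]\label{thm:line}
Let $m\ge1$, $n\ge4m$ and $\eps\in(0,1)$. Given $n$ points of $\R$ in sorted order, a deterministic
algorithm finds an $\eps$-coreset of size $O(\eps^{-1/2}+\frac mn\eps^{-1})$ in $O(n)$ time.
Conversely, for some set of $n$ points of $\R$, every $\eps$-coreset has size
$\Omega(\min\{n,\eps^{-1/2}\}+\min\{m,\frac mn\eps^{-1}\})$.
This is $\Omega(\eps^{-1/2}+\frac mn\eps^{-1})$ when $\eps n\ge1$.
\end{theorem}

\noindent
The algorithm of \cite{FHY} also takes sorted input, and their proof of the last bound also assumes
$\eps n>1$. The second result strengthens their Theorem~1.3.

\begin{theorem}[Dimension-free coreset in $\R^d$]\label{thm:main}
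Let $m,d\ge1$, $n\ge4m$ and $\eps,\delta\in(0,1)$. Given $n$ points of $\R^d$, a randomized algorithm
outputs a weighted subset of size $O(\eps^{-2}\log(2/\delta))$ that is an $\eps$-coreset with
probability at least $1-\delta$. It runs in $O(nd)$ time for constant $\delta$, and in $O(nd)$ time
for every $\delta$ if an $O(1)$-approximate center is given, as in \cite[Algorithm~2]{FHY}.
\end{theorem}

\noindent
The size $O(\eps^{-2})$ is optimal in high dimension (Remark~\ref{rem:opt}). The whole proof of
Theorem~\ref{thm:main} is Lemma~\ref{lem:red} together with Section~\ref{sec:high}, and it can be read
without Section~\ref{sec:line}. We do not treat the extensions in \cite{FHY} to $(k,z)$-clustering or
to other metrics.

\begin{table}[t]
\centering\small
\caption{Coreset sizes for $n\ge4m$, and the results that each upper bound imports.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
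 & Source & Size & Imported results\\
\midrule
$d=1$ & \cite{FHY} & $\tilde\Theta(\eps^{-1/2}+\frac mn\eps^{-1})$ & vanilla coreset \cite{HHHW}\\
 & Theorem~\ref{thm:line} & $\Theta(\eps^{-1/2}+\frac mn\eps^{-1})$ & none\\
\midrule
$d\ge1$ & \cite{FHY} & $\tilde O(\eps^{-2}\min\{\eps^{-2},d\})$ &
robust coreset \cite{HLLW25}, VC bounds, dimension reduction\\
 & Theorem~\ref{thm:main} & $O(\eps^{-2})$ & four textbook probability inequalities\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

Put the origin at an approximate center, and let $r$ be its distance to its farthest inlier.
By duality, the robust cost at $c$ is the maximum over thresholds $t$ of
$\sum_p\min\{\|p-c\|,t\}-mt$. We build the coreset so that three numbers are exact: the weight of the
origin's inliers, their cost, and the weight of its outliers. Then only thresholds with
$|t-r|\le\|c\|$ matter, and $\min\{\|p\|,r\}$ can be subtracted from each term at no error. What
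remains is
\begin{equation}\label{eq:g}
g_{c,t}(x):=\min\{\|x-c\|,t\}-\min\{\|x\|,r\}.
\end{equation}
This function is at most $\|c\|$ in absolute value everywhere, even at remote outliers.
Since $n\ge4m$, we have $n\|c\|=O(\cost(P,c))$. So it is enough to estimate the average of the bounded
function $g_{c,t}/\|c\|$ to additive error $O(\eps)$.

\paragraph{Overview for Theorem~\ref{thm:line} ($d=1$).}
We replace each run of consecutive points by its two ends, keeping its weight and its mean.
The function $g_{c,t}$ is affine on all but three runs, so runs of $O(\eps n)$ points suffice for the
$2m$ extreme points. The middle points are never discarded, and a direct count shows that they need
only $O(\eps^{-1/2})$ runs.

\paragraph{Overview for Theorem~\ref{thm:main} (general $d$).}
We cut the inliers and the outliers arbitrarily into $O(\eps^{-2})$ buckets and keep two random points
from each. The function $g_{c,t}$ is assembled from $\|x-c\|-\|x\|$ and two monotone functions of
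$\|x\|$. In turn, $\|x-c\|-\|x\|$ is an average of monotone functions of Gaussian projections of $x$.
The sampling error of a monotone function is controlled by the maximum of a random walk, so the
dimension never appears.

\subsection{Other related work}

\paragraph{Duality and robust coresets.}
The threshold formula for trimmed sums is classical \cite{RU}. Prabhu, Schwiegelshohn, Shyam and
Waingarten \cite{PSSW} analyze capacitated coresets through the dual, and they also subtract an exactly
preserved term. Their remainder is bounded by the distance from the \emph{point} to the reference
solution, whereas ours is bounded by the distance from the \emph{center} to it. Huang, Li and Wu
\cite{HLW} use the threshold formula, with chaining, for robust $(k,z)$-clustering. Their coresets
serve all outlier budgets up to $m$ and have size $\Omega(m)$. We know of no other proof of the two
theorems of \cite{FHY}. The observations that only a range of distances of width $O(\|c\|)$ matters,
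and that this width can be charged to the cost, are due to \cite{FHY}.

\paragraph{Coreset for vanilla geometric median.}
Cost differences and embeddings into $\ell_1$ are central to the stable coresets of Carmel and
Krauthgamer \cite{CK1}. Dimension-free sizes for these were obtained in \cite{CKP} and, with a short
proof giving $O(\eps^{-2})$, in \cite{CK2}. Replacing a group by two points with the same weight and
cost appears in \cite{BCJ}, and our unbiased version is the cube method of survey sampling \cite{DT}.
On the line, mean-preserving buckets come from \cite{HK}, and the rate $\eps^{-1/2}$, with a lower
bound by curvature, comes from \cite{HHHW}. From \cite{FHY} we keep the split into middle and extreme
points, the bucket size $O(\eps n)$, and the geometrically spaced groups in the lower bound.

\section{Preliminaries}

Repeated points are treated as distinct elements of $P$. We write $s^+:=\max\{s,0\}$. A weighted subset
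of $P$ is a function $w:P\to\R_{\ge0}$, and its size is the size of its support. We put
$w(Q):=\sum_{p\in Q}w(p)$ and identify $P$ with $w\equiv1$.

\begin{definition}[Weighted cost and coreset \cite{FHY}]
Let $\cost(w,c)$ be the minimum of $\sum_pw'(p)\|p-c\|$ over all $w'$ with $0\le w'\le w$ and
$w'(P)=w(P)-m$. We call $w$ an $\eps$-coreset if $w(P)=n$ and
$|\cost(w,c)-\cost(P,c)|\le\eps\cdot\cost(P,c)$ for all $c\in\R^d$.
\end{definition}

\noindent
Each algorithm below first chooses an origin. Let $P_I$ consist of $n-m$ points nearest to the origin,
let $L:=P\setminus P_I$, and let $r:=\max_{p\in P_I}\|p\|$. Thus $\|p\|\ge r$ on $L$. For a function
$g$ and a set $B\subseteq P$, define
\[
\Err_w(B,g):=\sum_{p\in B}(w(p)-1)\,g(p).
\]

\begin{definition}[Bucket and balanced weights]
A bucket is a subset of $P_I$ or a subset of $L$. We call $w$ balanced if $P$ can be partitioned into
buckets $B$ that each satisfy
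\begin{equation}\label{eq:bal}
w(B)=|B|\qquad\text{and}\qquad\sum_{p\in B}w(p)\|p\|=\sum_{p\in B}\|p\| .
\end{equation}
\end{definition}

\noindent
The following lemma drives both upper bounds.

\begin{lemma}[Reduction to bounded functions]\label{lem:red}
If $w$ is balanced, then for every $c\in\R^d$,
\[
|\cost(w,c)-\cost(P,c)|\le\max_{t:\,|t-r|\le\|c\|}|\Err_w(P,g_{c,t})| .
\]
For each such $t$, the function $g_{c,t}$ of \eqref{eq:g} satisfies $|g_{c,t}|\le\|c\|$ on $\R^d$.
\end{lemma}

\begin{proof}
Write $d_p:=\|p-c\|$ and $\Phi_w(t):=\sum_pw(p)\min\{d_p,t\}-mt$ for $t\in\R$. For every $w'$ allowed
in the definition of $\cost(w,c)$,
\[
\Phi_w(t)=\sum_pw'(p)\min\{d_p,t\}-\sum_p(w(p)-w'(p))(t-d_p)^+\le\sum_pw'(p)\,d_p .
\]
Equality holds when $w'$ keeps the nearest $n-m$ units of weight and $t$ is the largest distance kept.
Hence $\cost(w,c)=\max_t\Phi_w(t)$.

The right derivative of $\Phi_w$ at $t$ is $w(\{p:d_p>t\})-m$. The set $\{p:d_p>t\}$ contains $L$ if
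$t<r-\|c\|$, and is contained in $L$ if $t\ge r+\|c\|$. Since $w(L)=m$, the maximum is attained with
$|t-r|\le\|c\|$. All of this also applies to $w\equiv1$.

The function $\min\{\|p\|,r\}$ equals $\|p\|$ on $P_I$ and $r$ on $L$, so its error is zero by
\eqref{eq:bal}. Therefore $\Phi_w(t)-\Phi_1(t)=\Err_w(P,g_{c,t})$, which proves the first claim.
The second holds because corresponding arguments of the two minima in \eqref{eq:g} differ by at most
$\|c\|$.
\end{proof}

\section{Tight coreset size when $d=1$}\label{sec:line}

Let $p_1\le\dots\le p_n$, and put the origin at $p_{\lceil n/2\rceil}$. Let $P_L$ and $P_R$ be the first
and last $m$ points, and let $P_M$ be the rest. For any center, the farthest $m$ units of weight can be
peeled off the two ends of the sequence. So we may take $P_I$ to be a run of consecutive points that
contains $P_M$. For the same reason, whenever $w(P_L)=w(P_R)=m$,
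\begin{equation}\label{eq:split}
\cost(w,c)=\sum_{p\in P_M}w(p)|p-c|+\cost(w|_{P_L\cup P_R},c).
\end{equation}
Let $\mu:=\frac1n\sum_{p\in P_M}|p|$ and $h(x):=\mu+|x|$. The origin is a median of $P_M$. It therefore
minimizes $\sum_{p\in P_M}|p-c|$, and at least $|P_M|/2\ge n/4$ points of $P_M$ have $|p-c|\ge|c|$.
By \eqref{eq:split},
\begin{equation}\label{eq:low}
n\mu\le\cost(P,c)\qquad\text{and}\qquad n|c|\le4\,\cost(P,c).
\end{equation}

\begin{algorithm}[ht]
\caption{Coreset on the line}\label{alg:line}
\begin{algorithmic}[1]
\STATE Set $b:=\max\{1,\lfloor\eps n/48\rfloor\}$ and $k:=\lceil\sqrt{20/\eps}\,\rceil$.
\STATE Cut each of $P_L\cap L$, $P_L\cap P_I$, $P_R\cap P_I$, $P_R\cap L$ into as few buckets of at
most $b$ consecutive points as possible.
\STATE If $\mu=0$, make $P_M$ one bucket. Otherwise split the negative points of $P_M$, and separately
the nonnegative ones, into maximal runs on which $\lfloor k\mu/h(p)\rfloor$ is constant. Cut each run
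greedily into maximal buckets $B$ of consecutive points with $\sum_{p\in B}h(p)\le n\mu/k$. A point that
exceeds this limit alone is its own bucket.
\STATE In each bucket $B$, distribute weight $|B|$ over its first and last points so that their weighted
mean is the mean of $B$. Return the resulting weights $w$.
\end{algorithmic}
\end{algorithm}

Every bucket of Algorithm~\ref{alg:line} lies in $(-\infty,0]$ or in $[0,\infty)$, so $w$ is balanced.
The convex hulls of the buckets have disjoint interiors. By Line~4, each bucket $B$ satisfies
\begin{equation}\label{eq:affine}
\Err_w(B,g)=0\ \text{ if $g$ is affine on the hull of $B$},\qquad
|\Err_w(B,g)|\le2|B|\sup|g|\ \text{ always.}
\end{equation}
Let $v$ equal $w$ on $P_L\cup P_R$ and $1$ on $P_M$. We pass from $P$ to $v$, and then from $v$ to $w$.

\begin{lemma}[Error of the extreme buckets]\label{lem:outer}
For all $c\in\R$, $|\cost(v,c)-\cost(P,c)|\le\eps n|c|/8$.
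\end{lemma}

\begin{lemma}[Error of the middle buckets]\label{lem:middle}
For all $c\in\R$, $|\cost(w,c)-\cost(v,c)|\le2n\,h(c)/k^2$.
\end{lemma}

\subsection{Proof of the upper bound in Theorem~\ref{thm:line}}

By \eqref{eq:low} we have $n\,h(c)\le5\,\cost(P,c)$, and each of the two errors above is at most
$\frac\eps2\cost(P,c)$. So $w$ is an $\eps$-coreset.

Since $b\ge\eps n/96$, Line~2 makes at most $2m/b+4=O(1+\frac mn\eps^{-1})$ buckets. If $\mu>0$, Line~3
makes at most $2(k+1)$ runs. The sum of $h$ over two adjacent buckets of a run exceeds $n\mu/k$, while
its sum over $P_M$ is at most $2n\mu$. Pairing up the buckets of each run shows that there are at most
$4k+2(k+1)=O(\eps^{-1/2})$ of them. Each bucket contributes at most two points, and each step is a
linear scan. \qed

\subsection{Proof of Lemma~\ref{lem:outer}: Error of the extreme buckets}

If $b=1$, then $v\equiv1$. Otherwise apply Lemma~\ref{lem:red} to $v$, which is balanced. The function
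$\min\{|x|,r\}$ is affine on the hull of every bucket. Hence so is $g_{c,t}$, unless one of
$c-t$, $c$, $c+t$ is interior to that hull. This happens for at most three buckets. By
\eqref{eq:affine}, $|\Err_v(P,g_{c,t})|\le3\cdot2b|c|\le\eps n|c|/8$. \qed

\subsection{Proof of Lemma~\ref{lem:middle}: Error of the middle buckets}

By \eqref{eq:split}, the difference of the two costs is the error of $x\mapsto|x-c|$ on $P_M$. By
\eqref{eq:affine}, only a bucket $B$ with $c$ interior to its hull contributes. There is at most one
such $B$. If it exists, then $\mu>0$ and $|B|\ge2$. Let $e$ be the end of $B$ nearer to the origin.
The function $|x-e|$ is affine on the hull and differs from $|x-c|$ by at most $|c-e|$. So the error is
at most $2|B|\,|c-e|$ in absolute value. Line~3 ensures $|B|\,h(e)\le n\mu/k$ and
$1/h(e)-1/h(c)\le1/(k\mu)$. Since $|c-e|=h(c)-h(e)$,
\[
2|B|\,|c-e|=2|B|\,h(e)\,h(c)\Big(\frac1{h(e)}-\frac1{h(c)}\Big)\le\frac{2n\,h(c)}{k^2},
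\]
as claimed. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:line}}

Put $N:=n-m$, $s:=\lceil2\eps n\rceil+1$ and $K:=2n^2/\eps$. Let $P$ consist of $1,\dots,N$ and $m$ far
points. The far points come in groups of $s$, the last possibly incomplete, and group $j\ge1$ occupies
$K^j,K^j+1,\dots$\,. Let $w$ be an $\eps$-coreset with support $S$.

\paragraph{Far points.}
Let $c=K^j$ for a complete group $j$. Keeping this group, at cost at most $s^2\le c$, and $N-s$ of the
points $1,\dots,N$ gives $\cost(P,c)\le(N-s+1)c\le(1-2\eps)Nc$. If $S$ missed the interval
$(\eps c,2c)$, we would have $\cost(w,c)\ge(1-\eps)Nc>(1+\eps)\cost(P,c)$. These intervals are disjoint,
so $|S|\ge\lfloor m/s\rfloor$.

\paragraph{Near points.}
For $c\in[1,N]$ we have $f(c):=\cost(P,c)=\sum_{i=1}^N|i-c|\le N^2/2$. Let
$\ell:=\lfloor\sqrt\eps N\rfloor+1$, and let $u$ be an integer with $[u-\ell,u+\ell]\subseteq[1,N]$. Then
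\[
f(u-\ell)-2f(u)+f(u+\ell)=\sum_{i=1}^N2(\ell-|i-u|)^+=2\ell^2>4\cdot\eps N^2/2 .
\]
So the same second difference of $\cost(w,\cdot)$ is positive. If $S$ missed $(u-\ell,u+\ell)$, then
$\cost(w,\cdot)$ would be a minimum of affine functions on $[u-\ell,u+\ell]$, hence concave, a
contradiction. Therefore $|S|\ge\lfloor(N-1)/(2\ell)\rfloor$.

As $|S|\ge1$, dropping either floor loses at most a factor $2$. Finally,
$m/s=\Omega(\min\{m,\frac mn\eps^{-1}\})$ and $(N-1)/(2\ell)=\Omega(\min\{n,\eps^{-1/2}\})$. \qed

\section{Dimension-free coreset size for general $d\ge1$}\label{sec:high}

Let $\OPT:=\min_c\cost(P,c)$. Algorithm~\ref{alg:high} takes a bucket size $b\ge1$, which we fix below.

\begin{algorithm}[ht]
\caption{Coreset in $\R^d$}\label{alg:high}
\begin{algorithmic}[1]
\STATE Cut $P_I$ and $L$ arbitrarily into buckets $B_1,\dots,B_q$ of at most $b$ points each, with
$q\le n/b+2$. Set $w\equiv1$.
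\STATE Independently in each bucket, repeat the following while it has three points of positive weight.
Choose a line through the current weights of three such points along which both sums in \eqref{eq:bal}
are constant. Its nonnegative part is a segment. Move to a random end of this segment, with
probabilities that make the expected move zero.
\STATE Return $w$.
\end{algorithmic}
\end{algorithm}

The line exists because there are two linear constraints on three weights. The segment is bounded
because the total weight is fixed, and at each of its ends some weight is zero. So each step removes a
point in $O(1)$ time. Computing the norms and finding $P_I$ by linear-time selection takes $O(nd)$ time.
The output is balanced, has at most two points in each bucket, and satisfies $\E\,w(p)=1$ for all $p$.
The following lemma, proved in Section~\ref{sec:err}, bounds its error.

\begin{lemma}[Uniform error bound]\label{lem:err}
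Let $\Lambda:=136+\sqrt{2\ln(2/\delta)}$. With probability at least $1-\delta/2$, all $c\in\R^d$ and $t$
with $|t-r|\le\|c\|$ satisfy $|\Err_w(P,g_{c,t})|\le\Lambda\sqrt{bn}\,\|c\|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that we have a center of cost at most $\alpha\OPT$ with $\alpha=O(1)$, and make it the
origin. For any $c$, at least $n-2m\ge n/2$ points are inliers of both $0$ and $c$. Summing
$\|c\|\le\|p\|+\|p-c\|$ over them gives
\[
n\|c\|\le2\big(\cost(P,0)+\cost(P,c)\big)\le2(1+\alpha)\,\cost(P,c).
\]
Set $b:=\lfloor\eps^2n/(2(1+\alpha)\Lambda)^2\rfloor$. If $b=0$, then $n=O(\eps^{-2}\Lambda^2)$ and we
return $P$. Otherwise Algorithm~\ref{alg:high} returns at most $2q=O(\eps^{-2}\Lambda^2)$ points. By
Lemmas~\ref{lem:red} and~\ref{lem:err}, with probability at least $1-\delta/2$, every $c$ satisfies
\[
|\cost(w,c)-\cost(P,c)|\le\Lambda\sqrt{b/n}\cdot n\|c\|\le\eps\cdot\cost(P,c).
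\]

It remains to find the origin. By Markov's inequality, at least half of the inliers of an optimal center
lie within $2\OPT/(n-m)$ of it. Used as a center, each of them costs at most $3\OPT$. A uniformly random
point of $P$ is of this kind with probability at least $3/8$. So the cheapest of $O(\log(2/\delta))$
random points gives $\alpha=3$ with probability at least $1-\delta/2$. Each is evaluated in $O(nd)$ time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:err}: Uniform error bound}\label{sec:err}

Let $\sigma_1,\dots,\sigma_q$ be independent uniform signs, independent of everything else. We use four
standard inequalities.
\begin{itemize}
\item \emph{Doob's inequality} \cite[Section~14.11]{Wil}. For $a\in\R^q$,
$\E\max_k(\sum_{j\le k}\sigma_ja_j)^2\le4\|a\|^2$.
\item \emph{Contraction} \cite[Theorem~4.12]{LT}. For bounded $T\subset\R^q$,
$\E\sup_{z\in T}|\sum_j\sigma_jz_j^+|\le2\,\E\sup_{z\in T}|\sum_j\sigma_jz_j|$.
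\item \emph{Symmetrization} \cite[Lemma~2.3.6]{VW}. For independent bounded processes $X_1,\dots,X_q$
with a common index set,
$\E\sup_g|\sum_j(X_j(g)-\E X_j(g))|\le2\,\E\sup_g|\sum_j\sigma_jX_j(g)|$.
\item \emph{Bounded differences} \cite{McD}. If $Z$ is a function of independent variables and changing
the $j$th alters $Z$ by at most $\beta_j$, then
$\Pr[Z>\E Z+\lambda]\le\exp(-2\lambda^2/\sum_j\beta_j^2)$ for $\lambda>0$.
\end{itemize}
Let $\calG:=\{g_{c,t}/\|c\|:c\ne0,\ |t-r|\le\|c\|\}$. We may ignore $c=0$, since $g_{0,r}=0$.

\begin{lemma}[Random signed sums]\label{lem:rad}
Fix $x_1,\dots,x_q\in\R^d$ and $a\in\R_{\ge0}^q$. For a class $\mathcal F$ of functions, let
$R(\mathcal F):=\E\sup_{f\in\mathcal F}|\sum_j\sigma_ja_jf(x_j)|$. Then $R(\calG)\le34\|a\|$.
\end{lemma}

\begin{proof}
\emph{Step 1: monotone functions.}
Given reals $s_1,\dots,s_q$, list the terms $\sigma_ja_j$ in increasing order of $s_j$, breaking ties by
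index. Let $M$ be the largest absolute value of a prefix sum. Summation by parts and Doob's inequality
give
\begin{equation}\label{eq:mono}
\Big|\sum_j\sigma_ja_j\varphi(s_j)\Big|\le3M\sup|\varphi|\quad\text{for all monotone }\varphi,
\qquad\E_\sigma M^2\le4\|a\|^2 .
\end{equation}
Taking $s_j=\|x_j\|$ shows that the class $\mathcal M$ of monotone functions of $\|x\|$ with values in
$[-1,1]$ has $R(\mathcal M)\le6\|a\|$.

\emph{Step 2: differences of distances.}
Let $D_c(x):=\|x-c\|-\|x\|$ and $\mathcal D:=\{D_c/\|c\|:c\ne0\}$. A standard Gaussian vector
$\xi\in\R^d$ satisfies $\|x\|=\sqrt{\pi/2}\;\E_\xi|\langle\xi,x\rangle|$, so
\[
D_c(x)=\sqrt{\pi/2}\;\E_\xi\big[\,|\langle\xi,x\rangle-\langle\xi,c\rangle|-|\langle\xi,x\rangle|\,\big].
\]
The bracket is a monotone function of $\langle\xi,x\rangle$, of absolute value at most
$|\langle\xi,c\rangle|$. Let $M_\xi$ be the quantity $M$ for $s_j=\langle\xi,x_j\rangle$; it does not
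depend on $c$. By \eqref{eq:mono} and Cauchy--Schwarz,
\[
\Big|\sum_j\sigma_ja_jD_c(x_j)\Big|\le3\sqrt{\pi/2}\;\E_\xi\big[|\langle\xi,c\rangle|\,M_\xi\big]
\le4\|c\|\,(\E_\xi M_\xi^2)^{1/2}.
\]
By Jensen's inequality, $R(\mathcal D)\le4(\E_\xi\E_\sigma M_\xi^2)^{1/2}\le8\|a\|$.

\emph{Step 3: truncation.}
Let $\rho:=\|c\|>0$, $|t-r|\le\rho$ and $\theta(x):=\min\{\rho,\,t-\|x\|\}$. Since $D_c\le\rho$,
\[
\min\{\|x-c\|,t\}=\|x\|+\min\{D_c(x),\theta(x)\}=\|x\|+\theta(x)-(\theta(x)-D_c(x))^+ .
\]
Since $D_c\ge-\rho$, the positive part is unchanged if we replace $\theta$ there by
$y:=\max\{\theta,-\rho\}$. Also, $\|x\|+\theta(x)-\min\{\|x\|,r\}$ equals $\theta(x)\ge t-r$ when
$\|x\|\le r$, and equals $t-r\ge\theta(x)$ when $\|x\|\ge r$. With $u:=\max\{\theta,\,t-r\}$ we therefore
have
\[
g_{c,t}=u-(y-D_c)^+ ,\qquad u/\rho\in\mathcal M,\quad y/\rho\in\mathcal M,\quad D_c/\rho\in\mathcal D .
\]
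The factors $a_j\ge0$ can be moved inside the positive part, so contraction gives
\[
R(\calG)\le R(\mathcal M)+2\big(R(\mathcal M)+R(\mathcal D)\big)\le34\|a\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:err}]
Let $Z:=\sup_{g\in\calG}|\Err_w(P,g)|$ and $X_j(g):=\sum_{p\in B_j}w(p)g(p)$. The $X_j$ are independent,
and $\Err_w(P,g)=\sum_j(X_j(g)-\E X_j(g))$. Each bucket keeps at most two points, so
$X_j(g)=a_jg(x_j)+a_j'g(x_j')$ with $0\le a_j,a_j'\le|B_j|$. Note that $\sum_j|B_j|^2\le bn$.
Symmetrize, condition on $w$, and apply Lemma~\ref{lem:rad} to $(a_j,x_j)_j$ and to $(a_j',x_j')_j$.
This gives
\[
\E Z\le2\cdot(34+34)\sqrt{bn}=136\sqrt{bn}.
\]
Every $g\in\calG$ has $|g|\le1$, so changing the outcome in $B_j$ alters $Z$ by at most $2|B_j|$. By
bounded differences, $Z\le\E Z+\sqrt{2bn\ln(2/\delta)}$ with probability at least $1-\delta/2$.
\end{proof}

\begin{remark}[Optimality in high dimension]\label{rem:opt}
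The standard basis, which is the usual hard instance without outliers \cite{CLSS}, is hard here too.
Let $P=\{e_1,\dots,e_n\}\subset\R^n$, and let an $\eps$-coreset have support $S$ of size $s\le(n-m)/2$.
The center $c=s^{-1/2}\sum_{p\in S}p$ is at distance $\sqrt2$ from the points outside $S$. It is at
distance $\sqrt2(1-\eta)$ from those in $S$, where $\eta=1-(1-s^{-1/2})^{1/2}\ge1/(2\sqrt s)$. The costs
of $P$ and of the coreset are $\sqrt2(n-m-s\eta)$ and $\sqrt2(n-m)(1-\eta)$, so $\eps\ge\eta/2$. Hence
every $\eps$-coreset has size at least $\min\{(n-m)/2,\ \eps^{-2}/16\}$.
\end{remark}

\section{Conclusion and future work}

Once three statistics of one approximate center are preserved exactly, a coreset for robust geometric
median only has to estimate averages of bounded functions. This gives the optimal size, up to constants,
both on the line and in high dimension. Our arguments do not determine the optimal size for fixed
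$d\ge2$. It would also be interesting to carry the reduction over to robust $(k,z)$-clustering under the
assumptions of \cite{FHY}.

\end{document}
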